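\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ul}[1]{\underline{#1}}
\allowdisplaybreaks

\title{Nested cycle systems and orthomorphisms of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $m$-cycle system of the complete graph $K_n$ is {\em nested} if each cycle is assigned a hub in such a way that the edges joining the hubs to their cycles again partition $K_n$. This requires $n\equiv 1\pmod{2m}$. Work of Lindner, Rodger and Stinson from 1989 and 1990 shows that the condition is sufficient, apart from finitely many possible exceptions for each $m$.

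We prove that there are no exceptions, and that for $m\geq 4$ the system and its hubs can always be chosen to be cyclic. Our constructions are explicit. They also show that if $n>1$ is odd and $k\geq 4$ divides $n-1$, then $\Z_n$ has an orthomorphism which fixes $0$ and whose other cycles all have length $k$. This proves the Friedlander--Gordon--Tannenbaum conjecture for cyclic groups of every order, except when $k=3$.
\end{abstract}

\textbf{Keywords and MSC Code:} Nested cycle systems; cyclic cycle systems; orthomorphisms; difference families. 05B30

\section{Introduction}
\label{Section:Intro}

An {\em $m$-cycle system of order $n$} is a set of $m$-cycles in $K_n$ such that every edge lies in exactly one of them. A {\em nesting} assigns to each cycle $C$ a vertex outside $C$, called its {\em hub}, so that the stars joining each hub to the $m$ vertices of its cycle also partition the edges of $K_n$. A system together with a nesting is said to be {\em nested}. Equivalently, it is a collection of wheels in which every edge of $K_n$ occurs once on a rim and once as a spoke. A nested system is {\em cyclic} if its vertex set is $\Z_n$ and the translation $x\mapsto x+1$ permutes its wheels.

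For example, the following is a cyclic nested $4$-cycle system of order $9$, with each hub written after the semicolon.
$$\begin{array}{lllll}
(1,3,2,5;0), & (2,4,3,6;1), & (3,5,4,7;2), & (4,6,5,8;3), & (5,7,6,0;4),\\
(6,8,7,1;5), & (7,0,8,2;6), & (8,1,0,3;7), & (0,2,1,4;8).
\end{array}$$

In a nested $m$-cycle system of order $n$, each vertex $v$ lies on $(n-1)/2$ cycles, and so is the outer end of $(n-1)/2$ spokes. The other $(n-1)/2$ edges at $v$ are partitioned into stars with $m$ edges. Hence $n\equiv 1\pmod{2m}$. The {\em spectrum problem} for nested cycle systems asks whether this condition is sufficient.

The case $m=3$ was studied by Colbourn and Colbourn~\cite{CC} and solved by Stinson.

\begin{theorem}\label{Triples} {\rm \cite{St3}}
There is a nested $3$-cycle system of every order $n\equiv 1\pmod 6$.
\end{theorem}

For $m=4$, Stinson~\cite{St4} proved sufficiency except possibly for the orders $57$, $65$, $97$, $113$, $185$ and $265$. Lindner, Rodger and Stinson~\cite{LRS} treated all odd $m$, leaving finitely many orders undecided for each $m$. Lindner and Stinson~\cite{LS} treated all even $m$, leaving at most $13$ orders undecided for each $m$; see~\cite{LR} for a survey. Infinitely many pairs $(m,n)$ were thus left open, and we know of no later solution for general $m$. Moreover, the general constructions in these papers combine smaller designs, and are not cyclic. Our first result completes the spectrum.

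\begin{theorem}\label{MainTheorem}
Let $m\geq 3$ and $n>1$. There is a nested $m$-cycle system of order $n$ if and only if $n\equiv 1\pmod{2m}$. If $m\geq 4$, there is a cyclic one for every such $n$.
\end{theorem}

Cyclic nested systems are closely related to orthomorphisms. An {\em orthomorphism} of an abelian group $G$ is a permutation $\theta$ of $G$ such that $x\mapsto\theta(x)-x$ is also a permutation. It is {\em $k$-regular} if it fixes $0$ and all of its other cycles have length $k$. In 1981, Friedlander, Gordon and Tannenbaum~\cite{FGT} conjectured that a finite abelian group $G$ whose Sylow $2$-subgroup is trivial or non-cyclic has a $k$-regular orthomorphism for every divisor $k\geq 2$ of $|G|-1$. They proved several special cases. The case $k=|G|-1$ is the problem of R-sequenceability, which was solved for cyclic groups in~\cite{FGM} and for all abelian groups in~\cite{AKP}. The strongest general result is due to M\"uyesser.

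\begin{theorem}\label{Large} {\rm \cite{Mu}}
The Friedlander--Gordon--Tannenbaum conjecture holds for all sufficiently large abelian groups.
\end{theorem}

The proof of Theorem~\ref{Large} is probabilistic, and no explicit bound on the order is given. For $G=\Z_n$, the hypothesis of the conjecture is that $n$ is odd, and $x\mapsto -x$ deals with $k=2$. Our second result removes the assumption that $n$ is large for every $k\geq 4$.

\begin{theorem}\label{OrthoTheorem}
If $n>1$ is odd and $k\geq 4$ divides $n-1$, then $\Z_n$ has a $k$-regular orthomorphism.
\end{theorem}

Our constructions do not cover $k=3$, and for $m=3$ we rely on Theorem~\ref{Triples}.

In Section~\ref{Section:Prelim} we reduce both theorems to the existence of difference families which we call half systems. We construct these directly for cycle length $4$ in Section~\ref{Section:4}, and for lengths $5$ and $7$ in Section~\ref{Section:57}. In Section~\ref{Section:Stretch} we give an operation which lengthens all the cycles of a suitable half system at once (Lemma~\ref{Stretch}). It yields the even lengths from $6$ onwards in Section~\ref{Section:Even}, and the odd lengths from $9$ onwards in Section~\ref{Section:Odd}. Section~\ref{Section:Conclusion} discusses the remaining case $k=3$.

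\section{Preliminary lemmas}
\label{Section:Prelim}

Throughout, $n=2e+1$. For an integer $x$, let $\|x\|$ be the unique integer between $0$ and $e$ which is congruent to $x$ or $-x$ modulo $n$. We write $[a,b]=\{a,a+1,\dots,b\}$ and, when $a\equiv b\pmod 2$, $[a,b]_2=\{a,a+2,\dots,b\}$. Both sets are empty if $b<a$.

\begin{definition}
A {\em block} of {\em size} $s\geq 2$ is a sequence $x_1,\dots,x_s$ of nonzero integers with distinct absolute values, declared to be either plain or twisted. For a {\em plain} block, written $(x_1,\dots,x_s)$, we set $x_{s+1}=x_1$. For a {\em twisted} block, written $\langle x_1,\dots,x_s\rangle$, we set $x_{s+1}=-x_1$. The {\em vertices} of a block $B$ are $|x_1|,\dots,|x_s|$, and its sequence of {\em lengths} is
$$\Delta B=(\|x_2-x_1\|,\ \|x_3-x_2\|,\ \dots,\ \|x_{s+1}-x_s\|).$$
\end{definition}

We view a block as a cycle on its vertices, with two parallel edges if $s=2$. Its $i$th edge is a {\em difference edge} if $x_i$ and $x_{i+1}$ have the same sign, and a {\em sum edge} otherwise. An edge between vertices $x$ and $y$ has length $\|x-y\|$ in the first case and $\|x+y\|$ in the second. Conversely, any cycle on positive integers whose edges are marked as sum or difference edges comes from a block. That block is plain exactly when the number of sum edges is even.

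\begin{definition}
A {\em half system} of order $n$ is a set of blocks whose vertices, taken together, are the elements of $[1,e]$ once each, and whose lengths are also the elements of $[1,e]$ once each. It has {\em type} $k$ if its plain blocks have size $k$ and its twisted blocks have size $k/2$. It is {\em plain} if it has no twisted blocks.
\end{definition}

Plain half systems are the analogue for cycles of the Banff difference families of~\cite{BMNR}, which are used to nest block designs in~\cite{BKS}. The next lemma is the corresponding standard argument.

\begin{lemma}\label{Reduction}
Let $k\geq 3$ and let $\cF$ be a half system of order $n$ and type $k$. Then $\Z_n$ has a $k$-regular orthomorphism. If $\cF$ is plain, then there is also a cyclic nested $k$-cycle system of order $n$.
\end{lemma}

\begin{proof}
Read the entries of the blocks modulo $n$. Over all blocks, the elements $\pm x_i$ cover $\Z_n\setminus\{0\}$ exactly once, and so do the elements $\pm(x_{i+1}-x_i)$. Therefore
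$$\theta(0)=0,\qquad \theta(x_i)=x_{i+1},\qquad \theta(-x_i)=-x_{i+1}$$
defines an orthomorphism. A plain block of size $k$ gives two $k$-cycles of $\theta$, and a twisted block of size $k/2$ gives one.

If $\cF$ is plain, then for each block and each $g\in\Z_n$ take the cycle $(x_1+g,\dots,x_k+g)$ with hub $g$. By the two covering properties above, every edge of $K_n$ occurs once as a spoke $\{g,x_i+g\}$ and once as a rim edge $\{x_i+g,x_{i+1}+g\}$.
\end{proof}

In view of Lemma~\ref{Reduction} and Theorem~\ref{Triples}, both of our main theorems follow from the next statement, whose proof occupies Sections~\ref{Section:4}--\ref{Section:Odd}.

\begin{theorem}\label{HalfTheorem}
If $n>1$ is odd and $k\geq 4$ divides $n-1$, then there is a half system of order $n$ and type $k$. If $2k$ divides $n-1$, then there is a plain one.
\end{theorem}

Each direct construction below has a parameter $w\geq 0$. It consists of {\em indexed} blocks, which depend on an index $j$, and at most four {\em exceptional} blocks. Unless we say otherwise, $j$ runs through $[1,w]$. Covering most differences by arithmetic progressions in this way is a standard device, going back to Peltesohn~\cite{Pe}; see~\cite{BGL,BCP} for its use with cycles and~\cite{ZFW} for block size four. Here the vertices and the lengths must be covered simultaneously.

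In each case we list the vertices and lengths covered by the indexed blocks. The gaps in these lists are precisely the vertices and lengths of the exceptional blocks. Since the block sizes add up to $e$, nothing is then covered twice.

\section{Cycles of length 4}
\label{Section:4}

\begin{lemma}\label{Length4}
There is a plain half system of type $4$ and of every order $n\equiv 1\pmod 8$ with $n\geq 9$.
\end{lemma}

\begin{proof}
First let $n=16w+9$, so that $e=8w+4$. Take
\begin{align*}
A_j&=(-j,\ 2w+1+j,\ 2w+1-j,\ 6w+3+j),\\
B_j&=(-(4w+2-j),\ 6w+3-j,\ 4w+2+j,\ 8w+4-j),\\
C&=(2w+1,\ 6w+3,\ 4w+2,\ -(8w+4)).
\end{align*}
Their lengths are
\begin{align*}
\Delta A_j&=(2w+1+2j,\ 2j,\ 4w+2+2j,\ 6w+3+2j),\\
\Delta B_j&=(6w+4+2j,\ 2w+1-2j,\ 4w+2-2j,\ 4w+3+2j),\\
\Delta C&=(4w+2,\ 2w+1,\ 4w+3,\ 6w+4).
\end{align*}
The indexed blocks cover the following, and $C$ fills the gaps.
$$\begin{array}{ll}
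\mbox{vertices:}& [1,2w],\ [2w+2,4w+1],\ [4w+3,6w+2],\ [6w+4,8w+3];\\
\mbox{lengths:}& [1,2w-1]_2,\ [2w+3,4w+1]_2,\ [4w+5,6w+3]_2,\ [6w+5,8w+3]_2,\\
& [2,2w]_2,\ [2w+2,4w]_2,\ [4w+4,6w+2]_2,\ [6w+6,8w+4]_2.
\end{array}$$

Now let $n=16w+17$, so that $e=8w+8$. Take
\begin{align*}
A_j&=(-(1+j),\ 2w+2+j,\ 2w+2-j,\ 6w+6+j), && j\in[1,w],\\
B_j&=(-(4w+4-j),\ 6w+7-j,\ 4w+4+j,\ 8w+8-j), && j\in[1,w+1],\\
C&=(-1,\ 2w+2,\ 8w+8,\ 4w+4).
\end{align*}
Their lengths are
\begin{align*}
\Delta A_j&=(2w+3+2j,\ 2j,\ 4w+4+2j,\ 6w+7+2j),\\
\Delta B_j&=(6w+6+2j,\ 2w+3-2j,\ 4w+4-2j,\ 4w+5+2j),\\
\Delta C&=(2w+3,\ 6w+6,\ 4w+4,\ 4w+5).
\end{align*}
The indexed blocks cover
$$\begin{array}{ll}
\mbox{vertices:}& [2,2w+1],\ [2w+3,4w+3],\ [4w+5,8w+7];\\
\mbox{lengths:}& [1,2w+1]_2,\ [2w+5,4w+3]_2,\ [4w+7,6w+7]_2,\ [6w+9,8w+7]_2,\\
& [2,2w]_2,\ [2w+2,4w+2]_2,\ [4w+6,6w+4]_2,\ [6w+8,8w+8]_2.
\end{array}$$
Again $C$ fills the gaps.
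\end{proof}

For example, the smallest order left open in~\cite{St4} is $57$. Here $w=3$, and the blocks are
$$\begin{array}{l}
(-1,8,6,22),\ (-2,9,5,23),\ (-3,10,4,24),\\
(-13,20,15,27),\ (-12,19,16,26),\ (-11,18,17,25),\ (7,21,14,-28).
\end{array}$$

\begin{lemma}\label{Length4Twisted}
There is a half system of type $4$ and of every order $n\equiv 5\pmod 8$.
\end{lemma}

\begin{proof}
For $n=5$ take $\langle 1,2\rangle$. Next let $n=16w+13$, so that $e=8w+6$. Take
\begin{align*}
A_j&=(j,\ 4w+4-j,\ 2w+1+j,\ -(4w+3+j)),\\
B_j&=(2w+1-j,\ 6w+5+j,\ 6w+5-j,\ -(8w+7-j)),
\end{align*}
for which
\begin{align*}
\Delta A_j&=(4w+4-2j,\ 2w+3-2j,\ 6w+4+2j,\ 4w+3+2j),\\
\Delta B_j&=(4w+4+2j,\ 2j,\ 2w+1+2j,\ 6w+5+2j).
\end{align*}
These blocks cover
$$\begin{array}{ll}
\mbox{vertices:}& [1,2w],\ [2w+2,3w+1],\ [3w+4,5w+3],\ [5w+5,6w+4],\\
& [6w+6,7w+5],\ [7w+7,8w+6];\\
\mbox{lengths:}& [3,2w+1]_2,\ [2w+3,4w+1]_2,\ [4w+5,6w+3]_2,\ [6w+7,8w+5]_2,\\
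& [2,2w]_2,\ [2w+4,4w+2]_2,\ [4w+6,6w+4]_2,\ [6w+6,8w+4]_2.
\end{array}$$
The gaps are filled by the following blocks.
$$\begin{array}{l|l}
C&\Delta C\\ \hline
\langle 2w+1,\ 6w+5\rangle & (4w+4,\ 8w+6)\\
\langle 3w+2,\ 3w+3\rangle & (1,\ 6w+5)\\
\langle 5w+4,\ 7w+6\rangle & (2w+2,\ 4w+3)
\end{array}$$

Finally let $n=16w+21$, so that $e=8w+10$. Take
\begin{align*}
A_j&=(-j,\ 2w+3+j,\ 2w+3-j,\ 6w+7+j),\\
B_j&=(-(4w+5-j),\ 6w+8-j,\ 4w+5+j,\ 8w+11-j),
\end{align*}
for which
\begin{align*}
\Delta A_j&=(2w+3+2j,\ 2j,\ 4w+4+2j,\ 6w+7+2j),\\
\Delta B_j&=(6w+8+2j,\ 2w+3-2j,\ 4w+6-2j,\ 4w+5+2j).
\end{align*}
These blocks cover
$$\begin{array}{ll}
\mbox{vertices:}& [1,w],\ [w+3,2w+2],\ [2w+4,3w+3],\ [3w+5,4w+4],\\
& [4w+6,5w+5],\ [5w+8,7w+7],\ [7w+11,8w+10];\\
\mbox{lengths:}& [3,2w+1]_2,\ [2w+5,4w+3]_2,\ [4w+7,6w+5]_2,\ [6w+9,8w+7]_2,\\
& [2,2w]_2,\ [2w+6,4w+4]_2,\ [4w+6,6w+4]_2,\ [6w+10,8w+8]_2.
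\end{array}$$
The exceptional blocks
$$\begin{array}{l|l}
C&\Delta C\\ \hline
(w+2,\ 7w+8,\ -(7w+9),\ -(7w+10)) & (6w+6,\ 2w+4,\ 1,\ 8w+9)\\
\langle w+1,\ 5w+6\rangle & (4w+5,\ 6w+7)\\
\langle 2w+3,\ 4w+5\rangle & (2w+2,\ 6w+8)\\
\langle 3w+4,\ 5w+7\rangle & (2w+3,\ 8w+10)
\end{array}$$
fill the gaps.
\end{proof}

\section{Cycles of length 5 and 7}
\label{Section:57}

For odd cycles we use three interleaved progressions with common difference $3$. We also use a progression which passes $e$ and folds back on itself. Namely, for $0\leq v\leq e$,
\begin{equation}\label{Fold}
\{\,\|e+v+2-2j\| \mid j\in[1,v]\,\}=[e-v+1,e].
\end{equation}
Indeed, the terms greater than $e$ give $e-v+1,e-v+3,\dots$, and the other terms give $e-v+2,e-v+4,\dots$.

\begin{lemma}\label{Length5}
There is a plain half system of type $5$ and of every order $n\equiv 1\pmod{10}$ with $n\geq 11$.
\end{lemma}

\begin{proof}
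Let $n=10w+11$, so that $e=5w+5$. Take
\begin{align*}
A_j&=(w+1-j,\ w+1+2j,\ 4w+5-j,\ w+2j,\ -(5w+6-j)),\\
C&=(w+1,\ 4w+5,\ -(3w+3),\ -(3w+2),\ -(3w+4)).
\end{align*}
Their lengths are
\begin{align*}
\Delta A_j&=(3j,\ 3w+4-3j,\ 3w+5-3j,\ 4w+5-j,\ \|6w+7-2j\|),\\
\Delta C&=(3w+4,\ 3w+3,\ 1,\ 2,\ 4w+5).
\end{align*}
The indexed blocks cover the vertices in $[1,w]$, $[w+2,3w+1]$, $[3w+5,4w+4]$ and $[4w+6,5w+5]$. Their first three lengths cover $[3,3w+2]$, and the fourth covers $[3w+5,4w+4]$. By~\eqref{Fold} with $v=w$, the fifth covers $[4w+6,5w+5]$. The block $C$ fills the gaps.
\end{proof}

\begin{lemma}\label{Length7}
There is a plain half system of type $7$ and of every order $n\equiv 1\pmod{14}$ with $n\geq 15$.
\end{lemma}

\begin{proof}
Let $n=14w+15$, so that $e=7w+7$. For $j\in[1,w]$, define
$$p_j=\begin{cases}\lceil w/2\rceil-(j-1)/2 & \mbox{if $j$ is odd},\\ w+1-j/2 & \mbox{if $j$ is even},\end{cases}
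\qquad\quad s_j=j+p_j-w-1.$$
Then $j\mapsto p_j$ is a permutation of $[1,w]$. Also $s_{2i}=i$ and $s_{2i-1}=i-1-\lfloor w/2\rfloor$. Hence $s_j$ runs through $[-(w-1)/2,(w-1)/2]$ if $w$ is odd, and through $[-w/2,w/2]\setminus\{0\}$ if $w$ is even. (For odd $w$, this is the familiar construction of a Kotzig array with three rows.)

Suppose first that $w$ is odd. Take
\begin{align*}
A_j&=(w+2-j,\ w+1+2j,\ -(w+2p_j),\ 4w+6-p_j,\\
&\qquad 4w+4+2p_j,\ -(4w+5+2j),\ -(7w+8-j)),\\
C&=(1,\ 3w+2,\ -(6w+7),\ 3w+3,\ -(3w+5),\ 6w+6,\ 3w+4).
\end{align*}
Their lengths are
\begin{align*}
\Delta A_j&=(3j-1,\ 4w+3+2s_j,\ 5w+6+p_j,\ 3p_j-2,\\
&\qquad 4w+4-2s_j,\ 3w+3-3j,\ \|8w+10-2j\|),\\
\Delta C&=(3w+1,\ 5w+6,\ 5w+5,\ 6w+8,\ 5w+4,\ 3w+2,\ 3w+3).
\end{align*}
The indexed blocks cover the vertices in $[2,3w+1]$, $[3w+6,6w+5]$ and $[6w+8,7w+7]$. Their first, fourth and sixth lengths cover $[1,3w]$. The second and fifth cover $[3w+4,5w+3]$, and the third covers $[5w+7,6w+6]$. Applying~\eqref{Fold} with $v=w+1$ and omitting the term $j=w+1$, we see that the seventh covers $[6w+7,7w+7]\setminus\{6w+8\}$. The block $C$ fills the gaps.

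Now suppose that $w$ is even. Take
\begin{align*}
A_j&=(w+1-j,\ w+2+2j,\ -(w+1+2p_j),\ -(4w+3-p_j),\\
&\qquad 4w+4+2p_j,\ -(4w+5+2j),\ -(7w+8-j)),\\
C&=(4w+3,\ w+1,\ 4w+4,\ -(w+2),\ 4w+5,\ -(6w+6),\ -(6w+7)).
\end{align*}
Their lengths are
\begin{align*}
\Delta A_j&=(3j+1,\ 4w+5+2s_j,\ 3w+2-3p_j,\ 6w+8-p_j,\\
&\qquad 4w+4-2s_j,\ 3w+3-3j,\ \|8w+9-2j\|),\\
\Delta C&=(3w+2,\ 3w+3,\ 5w+6,\ 5w+7,\ 4w+4,\ 1,\ 4w+5).
\end{align*}
The indexed blocks cover the vertices in $[1,w]$, $[w+3,4w+2]$, $[4w+6,6w+5]$ and $[6w+8,7w+7]$. Their first, third and sixth lengths cover $[2,3w+1]$. The second and fifth cover $[3w+4,5w+5]\setminus\{4w+4,4w+5\}$, and the fourth covers $[5w+8,6w+7]$. By~\eqref{Fold} with $v=w$, the seventh covers $[6w+8,7w+7]$. Again $C$ fills the gaps.
\end{proof}

\section{Lengthening the cycles}
\label{Section:Stretch}

To obtain longer cycles, we cut a half system along an interval of vertices, move the upper part away, and reconnect the two parts with new sum edges. The following definition ensures that the new edges supply exactly the lengths that are missing.

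\begin{definition}\label{Splitting}
Let $\cF$ be a set of blocks whose vertex sets partition $[1,e]$. Let $b$ and $h$ be positive integers with $h\leq b\leq e-h$, and put $M=[b-h+1,b+h]$. Suppose that each edge of $\cF$ is declared to be either {\em lower} or {\em upper}. The {\em weight} of an edge between vertices $x$ and $y$ is
$$\begin{cases}
|x-y| & \mbox{for a difference edge},\\
x+y & \mbox{for a lower sum edge},\\
n-x-y & \mbox{for an upper sum edge}.
\end{cases}$$
This division of the edges is a {\em $(b,h)$-splitting}, with {\em middle} $M$, if the following hold.
\begin{enumerate}
\item[(S1)] Each vertex smaller than those of $M$ is on two lower edges, each vertex larger than those of $M$ is on two upper edges, and each vertex of $M$ is on one edge of each class.
\item[(S2)] The weights are the elements of $[2,2b]_2\cup[1,2(e-b)-1]_2$, once each.
\end{enumerate}
\end{definition}

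\begin{lemma}\label{SplitIsHalf}
If $\cF$ has a $(b,h)$-splitting, then it is a half system of order $n$.
\end{lemma}

\begin{proof}
An edge of weight $d$ has length $\|d\|=\|n-d\|$. Replacing each odd weight $d$ by $n-d$ turns the set in (S2) into $[2,2e]_2$. This set contains exactly one of $x$ and $n-x$ for each $x\in[1,e]$.
\end{proof}

\begin{lemma}\label{Stretch}
Let $\cF$ be a half system of order $n$ with a $(b,h)$-splitting and middle $M$, and let $r\in\{h,2h\}$. Then there is a half system $\cF'$ of order $n+2r$ with a $(b+r,h)$-splitting and middle $M'=M+r$ such that the following hold.
\begin{enumerate}
\item[{\rm (a)}] If $r=2h$, then each block of $\cF$ with size $s$ and with $c$ vertices in $M$ is replaced by a block with size $s+c$ and with $c$ vertices in $M'$.
\item[{\rm (b)}] Suppose that $r=h$ and that every block of $\cF$ meets $M$ in exactly four vertices, of the form $x,x+h,y,y+h$. Then each block of size $s$ is replaced by a block of size $s+2$ which meets $M'$ in four vertices of the same form.
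\end{enumerate}
In both cases, plain blocks are replaced by plain blocks and twisted blocks by twisted blocks.
\end{lemma}

\begin{proof}
We define a graph on $[1,e+r]$. Keep every lower edge of $\cF$. Replace every upper edge $\{x,y\}$ by the upper edge $\{x+r,y+r\}$, keeping its marking as a sum or difference edge. Finally, add the lower sum edges
$$\{x,x+2h\},\qquad x\in[b-h+1,b-h+r].$$

The old lower edges meet each vertex of $[1,b-h]$ twice and each vertex of $M$ once. The added edges meet the first $r$ vertices of $M$ and the $r$ vertices immediately after $M$, once each. So the lower edges now meet each vertex below $M'$ twice and each vertex of $M'$ once. The upper edges meet each vertex of $M'$ once and each vertex above $M'$ twice. Thus the graph is $2$-regular and satisfies (S1). Let $\cF'$ be the set of blocks given by its cycles.

Every old edge keeps its weight. For an upper sum edge, this is because
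$$(n+2r)-(x+r)-(y+r)=n-x-y.$$
The added edges have the weights in $[2b+2,2b+2r]_2$. As $(e+r)-(b+r)=e-b$, condition (S2) holds, and $\cF'$ is a half system by Lemma~\ref{SplitIsHalf}. It remains to identify its blocks.

\medskip
\noindent{\bf Proof of (a):} Let $x\in M$. The old lower edge at $x$ still ends at $x$, the old upper edge at $x$ now ends at $x+2h$, and an added edge joins these two vertices. So each vertex of $M$ has been expanded into a sum edge, of which exactly one end lies in $M'$. Around a block of $\cF$, the edges change between lower and upper exactly at the vertices of $M$, so $c$ is even. The parity of the number of sum edges in the block is therefore unchanged.

\medskip
\noindent{\bf Proof of (b):} Let $B$ be a block meeting $M$ in $X=\{x,x+h,y,y+h\}$. Then $B$ consists of two lower paths and two upper paths. The ends of the lower paths form a perfect matching $P$ of $X$, and the ends of the upper paths form a perfect matching $Q$ of $X$. Since $B$ is a single cycle, $P\neq Q$.

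Let $\iota$ be the permutation of $X$ which exchanges $x$ with $x+h$ and $y$ with $y+h$. In $\cF'$, the end $z$ of a lower path is attached to the translate of the end $\iota(z)$ of an upper path. For $z\in\{x,y\}$ they are joined by an added edge, and for $z\in\{x+h,y+h\}$ they are the same vertex. Hence the paths are connected according to the matchings $P$ and $\iota(Q)$.

A product of two disjoint transpositions fixes each of the three perfect matchings of a $4$-set, so $\iota(Q)=Q\neq P$. The four paths therefore again form a single cycle, which has two more sum edges than $B$. It meets $M'$ in $\{x+h,x+2h,y+h,y+2h\}$.
\end{proof}

In the next two sections we specify splittings as follows. Entries whose vertices lie in $M$ are underlined. We write $W(B)$ for the sequence of weights of the edges of $B$, in the same order as $\Delta B$, and mark the upper edges with an asterisk. Condition (S1) can then be read directly from the displays.

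\section{Cycles of even length at least 6}
\label{Section:Even}

Call a splitting {\em uniform} if every plain block has four vertices in the middle and every twisted block has two.

\begin{lemma}\label{Length6}
For every $q\geq 1$ there is a half system of order $6q+1$ and type $6$ with a uniform splitting. It can be chosen to be plain if $q$ is even.
\end{lemma}

\begin{proof}
First let $q=2w+2$, so that $n=12w+13$ and $e=6w+6$. Put $b=3w+3$ and $h=2w+2$. Then $M=[w+2,5w+5]$, and the set in (S2) is $[1,6w+6]$. Take
\begin{align*}
A_j&=(1+j,\ \ul{2w+2-j},\ -(6w+6-j),\ \ul{4w+3-j},\ \ul{4w+5+j},\ \ul{-(2w+2+j)}),\\
C&=(1,\ \ul{2w+2},\ \ul{-(4w+5)},\ \ul{-(4w+3)},\ 6w+6,\ \ul{-(4w+4)}).
\end{align*}
Their weights are
\begin{align*}
W(A_j)&=(2w+1-2j,\ (4w+5+2j)^*,\ (2w+4+2j)^*,\\
&\qquad 2+2j,\ (6w+6-2j)^*,\ 2w+3+2j),\\
W(C)&=(2w+1,\ (6w+6)^*,\ 2,\ (2w+4)^*,\ (2w+3)^*,\ 4w+5).
\end{align*}
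The indexed blocks cover the following, and $C$ fills the gaps.
$$\begin{array}{ll}
\mbox{vertices:}& [2,2w+1],\ [2w+3,4w+2],\ [4w+6,6w+5];\\
\mbox{weights:}& [1,2w-1]_2,\ [2w+5,4w+3]_2,\ [4w+7,6w+5]_2,\\
& [4,2w+2]_2,\ [2w+6,4w+4]_2,\ [4w+6,6w+4]_2.
\end{array}$$

Now let $q=2w+1$, so that $n=12w+7$ and $e=6w+3$. Put $b=3w+1$ and $h=2w+1$. Then $M=[w+1,5w+2]$, and the set in (S2) is $[1,6w+3]$. Take
\begin{align*}
A_j&=(j,\ \ul{-(2w+1+j)},\ \ul{-(2w+2-j)},\\
&\qquad \ul{4w+3-j},\ -(6w+4-j),\ \ul{-(4w+2+j)}),\\
C&=\langle \ul{w+1},\ 5w+3,\ \ul{3w+2}\rangle.
\end{align*}
Their weights are
\begin{align*}
W(A_j)&=(2w+1+2j,\ (2j-1)^*,\ 6w+5-2j,\\
&\qquad (2w+2j)^*,\ (2w+2-2j)^*,\ 4w+2+2j),\\
W(C)&=((4w+2)^*,\ (2w+1)^*,\ 4w+3).
\end{align*}
The indexed blocks cover
$$\begin{array}{ll}
\mbox{vertices:}& [1,w],\ [w+2,3w+1],\ [3w+3,5w+2],\ [5w+4,6w+3];\\
\mbox{weights:}& [1,2w-1]_2,\ [2w+3,4w+1]_2,\ [4w+5,6w+3]_2,\\
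& [2,2w]_2,\ [2w+2,4w]_2,\ [4w+4,6w+2]_2.
\end{array}$$
Again $C$ fills the gaps. In both cases we have a half system by Lemma~\ref{SplitIsHalf}.
\end{proof}

\begin{lemma}\label{Length8}
For every $q\geq 1$ there is a half system of order $8q+1$ and type $8$ with a uniform splitting. It can be chosen to be plain if $q$ is even.
\end{lemma}

\begin{proof}
First let $q=2w+2$, so that $n=16w+17$ and $e=8w+8$. Put $b=5w+3$ and $h=2w+2$. Then $M=[3w+2,7w+5]$, and the set in (S2) is $[2,10w+6]_2\cup[1,6w+9]_2$. Take
\begin{align*}
A_j&=(j,\ -(2w+1+j),\ \ul{6w+5+j},\ \ul{-(4w+3+j)},\\
&\qquad \ul{-(4w+4-j)},\ 8w+9-j,\ \ul{-(6w+6-j)},\ 2w+2-j),\\
C&=(w+1,\ \ul{5w+5},\ -(7w+7),\ 7w+8,\\
&\qquad \ul{-(3w+3)},\ \ul{-(5w+4)},\ 7w+6,\ \ul{-(3w+2)}).
\end{align*}
Their weights are
\begin{align*}
W(A_j)&=(2w+1+2j,\ 8w+6+2j,\ (6w+9-2j)^*,\ 2j-1,\\
&\qquad (4w+4+2j)^*,\ (2w+2+2j)^*,\ 8w+8-2j,\ 2w+2-2j),\\
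W(C)&=(4w+4,\ (4w+5)^*,\ (2w+2)^*,\ (6w+6)^*,\\
&\qquad 2w+1,\ (4w+7)^*,\ (6w+9)^*,\ 4w+3).
\end{align*}
The indexed blocks cover the following, and $C$ fills the gaps.
$$\begin{array}{ll}
\mbox{vertices:}& [1,w],\ [w+2,3w+1],\ [3w+4,5w+3],\ [5w+6,7w+5],\ [7w+9,8w+8];\\
\mbox{weights:}& [1,2w-1]_2,\ [2w+3,4w+1]_2,\ [4w+9,6w+7]_2,\\
& [2,2w]_2,\ [2w+4,4w+2]_2,\ [4w+6,6w+4]_2,\ [6w+8,10w+6]_2.
\end{array}$$

Now let $q=2w+1$, so that $n=16w+9$ and $e=8w+4$. Put $b=5w+2$ and $h=2w+1$. Then $M=[3w+2,7w+3]$, and the set in (S2) is $[2,10w+4]_2\cup[1,6w+3]_2$. Take
\begin{align*}
A_j&=(j,\ -(2w+1+j),\ \ul{6w+3+j},\ \ul{-(4w+2+j)},\\
&\qquad \ul{-(4w+2-j)},\ 8w+4-j,\ \ul{-(6w+3-j)},\ 2w+1-j),\\
C&=\langle 2w+1,\ \ul{4w+2},\ -(8w+4),\ \ul{6w+3}\rangle.
\end{align*}
Their weights are
\begin{align*}
W(A_j)&=(2w+1+2j,\ 8w+4+2j,\ (6w+4-2j)^*,\ 2j,\\
&\qquad (4w+3+2j)^*,\ (2w+2+2j)^*,\ 8w+4-2j,\ 2w+1-2j),\\
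W(C)&=(2w+1,\ (4w+3)^*,\ (2w+2)^*,\ 8w+4).
\end{align*}
The indexed blocks cover
$$\begin{array}{ll}
\mbox{vertices:}& [1,2w],\ [2w+2,4w+1],\ [4w+3,6w+2],\ [6w+4,8w+3];\\
\mbox{weights:}& [1,2w-1]_2,\ [2w+3,4w+1]_2,\ [4w+5,6w+3]_2,\\
& [2,2w]_2,\ [2w+4,8w+2]_2,\ [8w+6,10w+4]_2.
\end{array}$$
Again $C$ fills the gaps, and Lemma~\ref{SplitIsHalf} applies in both cases.
\end{proof}

\begin{theorem}\label{EvenCase}
Let $k\geq 6$ be even and let $q\geq 1$. There is a half system of order $kq+1$ and type $k$, which can be chosen to be plain if $q$ is even.
\end{theorem}

\begin{proof}
We show by induction on $k$ that there is such a system with a uniform splitting. Lemmas~\ref{Length6} and~\ref{Length8} give the cases $k=6$ and $k=8$. Suppose that we have one of order $kq+1$ and type $k$, with $\alpha$ plain blocks and $\beta$ twisted blocks. Counting vertices gives $2\alpha+\beta=q$, so $2h=|M|=4\alpha+2\beta=2q$.

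Apply Lemma~\ref{Stretch}(a). The result has order $kq+1+4h=(k+4)q+1$. It has $\alpha$ plain blocks of size $k+4$ and $\beta$ twisted blocks of size $k/2+2$, and its splitting is again uniform.
\end{proof}

\section{Cycles of odd length at least 9}
\label{Section:Odd}

\begin{theorem}\label{OddCase}
Let $k\geq 9$ be odd and let $t\geq 1$. There is a plain half system of order $2kt+1$ and type $k$.
\end{theorem}

\begin{proof}
We begin with $k=9$, so that $n=18t+1$ and $e=9t$. Put $b=5t$ and $h=2t$. Then $M=[3t+1,7t]$, and the set in (S2) is $[1,8t]\cup[8t+2,10t]_2$. With $j\in[1,t-1]$, take
\begin{align*}
A_j&=(\ul{5t-j},\ 2j-1,\ -(2t+j),\ 2j,\ \ul{-(7t-j)},\\
&\qquad \ul{-(5t+j)},\ \ul{3t+j},\ -(8t+j),\ -(8t+1-j)),\\
C&=(\ul{7t},\ -3t,\ 2t-1,\ \ul{4t},\ -9t,\ -(7t+1),\ \ul{6t},\ -2t,\ \ul{5t}).
\end{align*}
Their weights are
\begin{align*}
W(A_j)&=(5t+1-3j,\ 2t-1+3j,\ 2t+3j,\ 7t+j,\ (2t-2j)^*,\\
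&\qquad 8t+2j,\ (7t+1-2j)^*,\ (2j-1)^*,\ (5t+2j)^*),\\
W(C)&=(10t,\ 5t-1,\ 2t+1,\ (5t+1)^*,\ (2t-1)^*,\ (5t)^*,\ 8t,\ 7t,\ (2t)^*).
\end{align*}
The indexed blocks cover
$$\begin{array}{ll}
\mbox{vertices:}& [1,2t-2],\ \ [it+1,(i+1)t-1]\mbox{ for }i\in[2,6],\ \ [7t+2,9t-1];\\
\mbox{weights:}& [1,2t-2],\ [2t+2,5t-2],\ [5t+2,7t-1],\\
& [7t+1,8t-1],\ [8t+2,10t-2]_2.
\end{array}$$
The block $C$ fills the gaps. We therefore have a $(5t,2t)$-splitting, and hence a half system by Lemma~\ref{SplitIsHalf}.

The block $A_j$ meets $M$ in $\{3t+j,5t+j,5t-j,7t-j\}$, and $C$ meets $M$ in $\{4t,6t,5t,7t\}$. These sets have the form required by Lemma~\ref{Stretch}(b), and that lemma preserves its own hypothesis. Applying it $(k-9)/2$ times gives a half system consisting of $t$ plain blocks of size $k$.
\end{proof}

We illustrate the last step with $t=1$. The block $(\ul{7},-3,1,\ul{4},-9,-8,\ul{6},-2,\ul{5})$ has lower paths $7,3,1,4$ and $6,2,5$, and upper paths $4,9,8,6$ and $5,7$. Translating the upper paths by $2$ and adding the sum edges $\{4,8\}$ and $\{5,9\}$ gives
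$$(7,-3,1,4,-8,10,11,-6,2,-5,9).$$
Modulo $23$, the lengths of this block are $10,4,3,11,5,1,6,8,7,9,2$.

\begin{proof}[Proof of Theorem~\ref{HalfTheorem}]
For $k=4$, use Lemmas~\ref{Length4} and~\ref{Length4Twisted}. For even $k\geq 6$, use Theorem~\ref{EvenCase} with $q=(n-1)/k$. If $k$ is odd, then $2k$ divides $n-1$ because $n$ is odd, and the result follows from Lemma~\ref{Length5}, Lemma~\ref{Length7} or Theorem~\ref{OddCase}.
\end{proof}

This completes the proofs of Theorems~\ref{MainTheorem} and~\ref{OrthoTheorem}.

\section{Concluding remarks}
\label{Section:Conclusion}

Theorem~\ref{MainTheorem} determines the spectrum of nested $m$-cycle systems for every $m$. For orthomorphisms of cyclic groups, Theorems~\ref{Large} and~\ref{OrthoTheorem} together leave only finitely many cases of the Friedlander--Gordon--Tannenbaum conjecture, all with $k=3$.

Half systems of type $3$ are exactly the Banff difference families with block size $3$ and index $1$ in cyclic groups~\cite{BMNR}. They exist for every prime order $n\equiv 1\pmod 6$. Indeed, if $\omega$ has multiplicative order $3$ modulo $n$, we may take the blocks $(x,\omega x,\omega^2x)$, with entries reduced to $[-e,e]$, where $x$ runs through coset representatives of the multiplicative subgroup generated by $-\omega$. We have not found a construction for all composite orders. By Lemma~\ref{Reduction}, a positive answer to the following question would complete the conjecture for cyclic groups and extend the last assertion of Theorem~\ref{MainTheorem} to $m=3$.

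\begin{question}
Is there a half system of type $3$ and order $n$ for every $n\equiv 1\pmod 6$ with $n\geq 7$?
\end{question}

\end{document}
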